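\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.36cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\mfs}{\mathrm{mfs}}

\begin{document}

\title{The Akiyama--Watanabe bound \\ when an edge costs half a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akiyama and Watanabe conjectured that every bipartite planar graph on $n$ vertices can be turned into a forest by deleting at most $3n/8$ vertices. The recent proof of the Dross--Montassier--Pinlou conjecture trades pairs of edges for single vertices. We prove that the bound $3n/8$ holds, for all triangle-free planar graphs, if edges may also be deleted at this rate of exchange: such a graph becomes a forest after deleting $s$ vertices and $d$ edges with $s+d/2\le 3n/8$. In particular, it has an induced subgraph on at least $5n/8$ vertices whose cycles are pairwise vertex-disjoint. Both statements come from a partition theorem that is tight for every quadrangulation. The conjecture itself remains open, and we bound what is missing by a sum of four Betti deficiencies. We also extend the Dross--Montassier--Pinlou bound to all surfaces.
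\end{abstract}

\section{Introduction}

For a graph $G$ with $v(G)$ vertices and $e(G)$ edges, the \emph{feedback vertex number} $\fvs(G)$ is the least number of vertices that meet all cycles of $G$. Borodin's acyclic $5$-color theorem~\cite{B1979} gives $\fvs(G)\le \frac{3v(G)}{5}$ for planar graphs. Albertson and Berman~\cite{AB1979} expected $\frac{v(G)}{2}$ to be the truth, but counterexamples were found in 2026 by Jung~\cite{J2026} and by Makarov~\cite{M2026}; see also~\cite{CGJ2026}. The bipartite counterpart of their conjecture is still open.

\begin{conjecture}[Akiyama and Watanabe~\cite{AW1987}]\label{conj:AW}
If $G$ is a bipartite planar graph, then $\fvs(G)\le\frac{3v(G)}{8}$.
\end{conjecture}

The cube shows that the constant cannot be lowered. After work of Salavatipour~\cite{S2006} and of Dross, Montassier, and Pinlou~\cite{DMP2019}, Le~\cite{L2018} obtained the constant $\frac49$ for triangle-free planar graphs. For bipartite planar graphs, Wang, Xie, and Yu~\cite{WXY2017} obtained $\frac37$.

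Chen, Li, and Wang~\cite{CLW2026} recently proved that $\fvs(G)\le \frac{e(G)}{g}$ for planar graphs of girth at least $g$, as conjectured in~\cite{DMP2016}. They choose a spanning tree, match most of the other edges into incident pairs, and delete one vertex for each pair. Thus a typical edge costs half a vertex. This method gains nothing from vertices of degree at least $4$, and for $g=4$ it gives only the constant $\frac12$. Reaching $\frac38$ along these lines takes two steps: one has to profit from the vertices of large degree, and one has to pair up the edges that remain. In this note we carry out the first step in full, with the conjectured constant. We do not carry out the second, and so we do not prove Conjecture~\ref{conj:AW}.

To separate the two steps, define the \emph{mixed feedback number}
$$
\mfs(G)=\min\Bigl\{|S|+\tfrac12|D| : S\subseteq V(G),~D\subseteq E(G-S),~G-S-D\text{ is a forest}\Bigr\}.
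$$
Clearly $\mfs(G)\le\fvs(G)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a triangle-free planar graph containing a cycle. Then
$$\mfs(G)\le \frac{3v(G)-4}{8}.$$
\end{theorem}

Equality holds for the cube. Indeed, five of its edges must be removed to leave a forest, and a vertex does the work of at most two of them. We do not know whether $\frac38$ is asymptotically optimal; large square grids show that it cannot be replaced by a constant below $\frac13$.

Theorem~\ref{thm:main} can also be stated without deleting edges. It yields an induced subgraph of the order predicted by Conjecture~\ref{conj:AW} that is close to a forest, with half a vertex to spare for each of its cycles.

\begin{corollary}\label{cor:cactus}
Let $G$ be a triangle-free planar graph containing a cycle. Then $G$ has an induced subgraph $G'$ whose cycles are pairwise vertex-disjoint, and such that
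$$v(G')\ge \frac{5v(G)+4}{8}+\frac{k}{2},$$
where $k$ is the number of cycles of $G'$.
\end{corollary}

If $k\le 1$, then $G$ satisfies the bound of Conjecture~\ref{conj:AW}. For comparison, Borradaile, Eppstein, and Zhu~\cite{BEZ2015} showed that every graph $G$ has an induced pseudoforest on at least $v(G)-\frac{2e(G)}{9}$ vertices and an induced partial $2$-tree on at least $v(G)-\frac{e(G)}{5}$ vertices. For triangle-free planar graphs these results give the proportions $\frac59$ and $\frac35$. The subgraph $G'$ is a partial $2$-tree, though not necessarily a pseudoforest.

Let $\beta(G)=e(G)-v(G)+c(G)$ be the \emph{cycle rank} of $G$, where $c(G)$ is the number of components. We derive Theorem~\ref{thm:main} from a partition theorem that applies to all planar graphs.

\begin{theorem}\label{thm:partition}
Let $G$ be a plane graph containing a cycle, and let $t$ be the number of its faces that are incident with only three vertices. Then $V(G)$ has a partition into four sets $S_1,\ldots,S_4$ such that
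$$\sum_{i=1}^4\beta(G-S_i)\le v(G)-4+t.$$
\end{theorem}

This is tight for every quadrangulation $G$. There $t=0$ and $e(G)=2v(G)-4$. In any partition into four sets, every vertex survives in three of the graphs $G-S_i$ and every edge in at least two, and each $G-S_i$ contributes at least one component unless it is empty. So, apart from the trivial partition, whose sum is $3\beta(G)$, the sum is at least $2e(G)-3v(G)+4=v(G)-4$.

The cost of the second step is measured by a parameter from the theory of maximum genus. The \emph{Betti deficiency} $\xi(G)$ of a connected graph $G$ is the minimum, over all spanning trees $T$, of the number of components of $G-E(T)$ that have an odd number of edges. For a disconnected graph we sum over the components.

\begin{theorem}\label{thm:deficiency}
Let $G$ be a triangle-free planar graph containing a cycle, and let $S_1,\ldots,S_4$ be a partition as in Theorem~\ref{thm:partition}. Then
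$$\fvs(G)\le\frac{3v(G)-4}{8}+\frac18\sum_{i=1}^4\xi(G-S_i).$$
\end{theorem}

In particular, $\fvs(G)\le\frac{3v(G)}{8}$ whenever the four deficiencies add up to at most $4$. We have not been able to control this sum in general. The same parameter gives a short proof of the bound of Chen, Li, and Wang, and this proof works on every surface.

\begin{theorem}\label{thm:genus}
Let $G$ be a graph of girth at least $g$ and Euler genus $\gamma$. Then
$$\fvs(G)\le \frac{e(G)}{g}+\frac{\gamma}{2}.$$
\end{theorem}

Equality holds for the M\"obius--Kantor graph, a cubic toroidal graph with $24$ edges, girth $6$, and cycle rank $9$.

\medskip
We close this section with some conventions. Graphs are finite and simple unless we call them multigraphs. In a multigraph, two parallel edges form a cycle. The classes of a partition may be empty. The \emph{rank} of a set of edges is the largest size of an acyclic subset. We write $f(G)$ for the number of faces of a plane graph $G$, which need not be connected. The following facts are immediate from the definitions and from Euler's formula.

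\begin{observation}\label{obs:basic}
Every graph $G$ satisfies $\mfs(G)=\min_{S\subseteq V(G)}\bigl(|S|+\frac12\beta(G-S)\bigr)$. Every plane graph $G$ satisfies $f(G)=\beta(G)+1$.
\end{observation}

In Section~\ref{sec:mixed}, we prove Theorem~\ref{thm:partition}, Theorem~\ref{thm:main}, and Corollary~\ref{cor:cactus}. In Section~\ref{sec:fvs}, we prove Theorems~\ref{thm:deficiency} and~\ref{thm:genus}.

\section{The mixed feedback number and the four-colorings}\label{sec:mixed}

Deleting a vertex from a plane graph merges the faces around it. We look for four vertex sets for which none of these mergers is redundant. This is a statement about forests in the vertex--face incidence graph. Its proof combines the Four Color Theorem~\cite{AH1977} with the following case of Rado's theorem on independent transversals.

\begin{theorem}[Rado~\cite{R1942}]\label{thm:rado}
Let $E_1,\ldots,E_k$ be pairwise disjoint sets of edges of a multigraph. One can choose an edge from each $E_j$ so that the chosen edges form a forest if and only if $\bigcup_{j\in J}E_j$ has rank at least $|J|$ for every $J\subseteq\{1,\ldots,k\}$.
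\end{theorem}

Claim~\ref{claim:diagonals} below may be viewed as a non-bipartite version of a classical fact: a spanning tree of a plane graph and the complementary spanning tree of its dual together select one diagonal in each face of the radial graph.

\begin{lemma}\label{lem:key}
Let $H$ be a planar bipartite graph with parts $A$ and $B$, in which every vertex of $B$ has degree at most $4$. Then $A$ has a partition into four sets $A_1,\ldots,A_4$ such that $H[A_i\cup B]$ is a forest for each $i$.
\end{lemma}

\begin{proof}
Fix a plane embedding of $H$, and let $B_4$ be the set of vertices of $B$ of degree $4$. Suppose that $b\in B_4$ has neighbors $a_1,a_2,a_3,a_4$ in this cyclic order. We call $a_1a_3$ and $a_2a_4$ the \emph{diagonals} of $b$. All diagonals are regarded as edges of a multigraph on $A$, and diagonals of different vertices count as different edges. For $B'\subseteq B_4$, let $\Delta(B')$ be the multigraph on $N_H(B')$ formed by both diagonals of every vertex of $B'$. Call $B'$ \emph{good} if one diagonal can be chosen for each vertex of $B'$ so that the chosen diagonals form a forest.

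\begin{claim}\label{claim:diagonals}
The set $B_4$ is good.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:diagonals}]
Suppose not, and let $B'\subseteq B_4$ be a minimal set that is not good. Put $k=|B'|$ and $H'=H[B'\cup N_H(B')]$. The graph $H'$ is connected, since otherwise we could choose the diagonals in each component separately. By Theorem~\ref{thm:rado}, some subset of $B'$ violates the rank condition. Every proper subset is good, so this subset is $B'$ itself. Hence $\Delta(B')$ has rank at most $k-1$.

Let $b\in B'$ have neighbors $a_1,a_2,a_3,a_4$ in this cyclic order. We show that these four vertices lie in one component of $\Delta(B')$. Since $B'\setminus\{b\}$ is good, there is a forest $F$ consisting of one diagonal of each of its vertices. As $F$ has $k-1$ edges, it is a maximal forest of $\Delta(B')$. Therefore $F$ contains a path $P$ from $a_1$ to $a_3$ and a path $Q$ from $a_2$ to $a_4$.

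Replace each diagonal in $P$ and $Q$ by the path of length two through the vertex of $B'$ to which it belongs. This gives paths $P'$ and $Q'$ of $H-b$. The path $P'$ and the edges $ba_1,ba_3$ form a cycle $C$ of $H$. The edges $ba_2$ and $ba_4$ leave $b$ on different sides of $C$, so $Q'$ meets $P'$ by the Jordan curve theorem. If they meet in a vertex of $A$, then $P$ and $Q$ share this vertex. If they meet in a vertex $b'\in B'$, then $P$ and $Q$ both use the only diagonal of $b'$ that lies in $F$. In either case $P$ and $Q$ intersect, so $a_1,a_2,a_3,a_4$ lie in one component of $\Delta(B')$.

Since this holds for every $b\in B'$ and $H'$ is connected, the multigraph $\Delta(B')$ is connected. Its rank is thus $p-1$, where $p=|N_H(B')|$, and so $p\le k$. On the other hand, $H'$ is a simple planar bipartite graph with $k+p\ge 5$ vertices and $4k$ edges. Hence $4k\le 2(k+p)-4$, that is, $p\ge k+2$. This contradiction proves the claim.
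\end{proof}

Choose one diagonal for each vertex of $B_4$ so that the chosen diagonals form a forest $F$. Define a multigraph $M$ on $A$ as follows. For each $b\in B$, join every two distinct neighbors of $b$, except for the two ends of the chosen diagonal when $b\in B_4$.

The multigraph $M$ has no loops, and it is planar. To see the latter, we draw the edges created by $b$ in a thin neighborhood of the star of $H$ centered at $b$. Consecutive neighbors of $b$ are joined along the boundary of this neighborhood. If $b\in B_4$, the one remaining edge is the diagonal that was not chosen, and we draw it through $b$.

By the Four Color Theorem, $M$ has a proper coloring with classes $A_1,\ldots,A_4$. If a vertex $b\in B$ has two neighbors in the same class, then $b\in B_4$ and these neighbors are the ends of its chosen diagonal. Hence a cycle of length $2\ell$ in $H[A_i\cup B]$ would give a cycle of length $\ell\ge2$ in $F$. So $H[A_i\cup B]$ is a forest for each $i$.
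\end{proof}

We now apply Lemma~\ref{lem:key} with the faces of $G$ in the role of $B$.

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Since $G$ contains a cycle, the boundary of each face contains a cycle, and hence at least three vertices. Put $A=V(G)$, and let $B$ be the set of faces of $G$. Form a bipartite graph $H$ with parts $A$ and $B$ by joining each face to four distinct vertices incident with it, or to three if it has only three. Placing each vertex of $B$ inside its face shows that $H$ is planar. Moreover,
\begin{equation}\label{eq:edges}
e(H)=4f(G)-t.
\end{equation}
Let $S_1,\ldots,S_4$ be the partition of $A$ given by Lemma~\ref{lem:key}. Let $m_i$ be the number of edges of $H$ with an end in $S_i$. The forest $H[S_i\cup B]$ has exactly $|S_i|+f(G)-m_i$ components.

Every face of $G$ is contained in a face of $G-S_i$, and every face of $G-S_i$ contains a face of $G$. If two faces of $G$ are incident with a common vertex of $S_i$, then they are contained in the same face of $G-S_i$. Consequently, all faces of $G$ that belong to one component of $H[S_i\cup B]$ are contained in one face of $G-S_i$. By Observation~\ref{obs:basic},
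$$\beta(G-S_i)+1=f(G-S_i)\le |S_i|+f(G)-m_i.$$
Summing over $i$ and using~\eqref{eq:edges}, we obtain
\[
\sum_{i=1}^4\beta(G-S_i)+4\le v(G)+4f(G)-e(H)=v(G)+t. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $G$ in the plane. The boundary of each face contains a cycle, which has at least four vertices, so $t=0$. The partition given by Theorem~\ref{thm:partition} therefore satisfies
\begin{equation}\label{eq:sum}
\sum_{i=1}^4\Bigl(|S_i|+\frac12\beta(G-S_i)\Bigr)\le v(G)+\frac{v(G)-4}{2}=\frac{3v(G)-4}{2}.
\end{equation}
By Observation~\ref{obs:basic}, each of the four summands is at least $\mfs(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cactus}]
Among all sets $S\subseteq V(G)$ with $|S|+\frac12\beta(G-S)=\mfs(G)$, take a largest one, and let $G'=G-S$.

Suppose that two distinct cycles of $G'$ share a vertex, and let $K$ be their union. We find a vertex $u$ and two edges $e,e'$ of $K$ at $u$ such that $K-\{e,e'\}$ is connected. If the cycles share exactly one vertex, let $u$ be this vertex and take one edge at $u$ from each cycle. Otherwise $K$ is $2$-connected and is not a cycle. In that case let $u$ be a vertex of degree at least $3$ in $K$, and take any two edges of $K$ at $u$.

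Now $\beta(G'-u)\le\beta(G'-\{e,e'\})=\beta(G')-2$. So $S\cup\{u\}$ also attains $\mfs(G)$, contrary to the choice of $S$. Hence the cycles of $G'$ are pairwise vertex-disjoint, and their number is $k=\beta(G')$. By Theorem~\ref{thm:main},
\[
v(G')=v(G)-\mfs(G)+\frac k2\ge\frac{5v(G)+4}{8}+\frac k2. \qedhere
\]
\end{proof}

\section{The Betti deficiency and the feedback vertex set}\label{sec:fvs}

The pairing of cotree edges in the next lemma is the one behind Xuong's theorem on maximum genus~\cite{X1979}. It is also the last step of the proof in~\cite{CLW2026}, and a closely related pairing gives the feedback vertex number of subcubic graphs~\cite{UKG1988}. We include the short argument.

\begin{lemma}\label{lem:pairing}
Every graph $G$ satisfies $\fvs(G)\le\frac12\bigl(\beta(G)+\xi(G)\bigr)$.
\end{lemma}

\begin{proof}
All three parameters are additive over components, so we may assume that $G$ is connected. Let $T$ be a spanning tree attaining $\xi(G)$. The graph $G-E(T)$ has $\beta(G)$ edges, and exactly $\xi(G)$ of its components have an odd number of edges.

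A connected graph with $m$ edges has a vertex cover of size at most $\lceil m/2\rceil$. Indeed, take a spanning tree of it, and cover the tree by its smaller color class and each other edge by one endpoint; this suffices for trees. In general, use the well-known fact that the edges of a connected graph can be partitioned into $\lfloor m/2\rfloor$ incident pairs and at most one single edge, and take a common endpoint of each pair and an endpoint of the single edge.

Applying this to each component of $G-E(T)$, we obtain a set $S$ of at most $\frac12(\beta(G)+\xi(G))$ vertices that meets every edge outside $T$. Then $G-S$ is a subgraph of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}]
By Lemma~\ref{lem:pairing}, for each $i$ we have
$$\fvs(G)\le |S_i|+\fvs(G-S_i)\le |S_i|+\frac12\beta(G-S_i)+\frac12\xi(G-S_i).$$
Averaging these four inequalities and using~\eqref{eq:sum} gives the result.
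\end{proof}

For Theorem~\ref{thm:genus} we need the min--max formula for the Betti deficiency.

\begin{theorem}[Nebesk\'y~\cite{N1981}]\label{thm:nebesky}
For every connected graph $G$,
$$\xi(G)=\max_{D\subseteq E(G)}\bigl(c(G-D)+o(G-D)-1-|D|\bigr),$$
where $o(G-D)$ is the number of components of $G-D$ with odd cycle rank.
\end{theorem}

\begin{corollary}\label{cor:pieces}
Every graph $G$ has pairwise vertex-disjoint connected subgraphs $H_1,\ldots,H_s$, where $s\ge0$, each of minimum degree at least $2$, such that
$$\fvs(G)\le\sum_{j=1}^s\Bigl\lceil\frac{\beta(H_j)}{2}\Bigr\rceil.$$
\end{corollary}

\begin{proof}
We may assume that $G$ is connected. Let $D$ attain the maximum in Theorem~\ref{thm:nebesky}, and let $K_1,\ldots,K_c$ be the components of $G-D$. Counting vertices and edges gives $\beta(G)=\sum_j\beta(K_j)+|D|-c+1$. Hence
$$\beta(G)+\xi(G)=\sum_{j=1}^c\beta(K_j)+o(G-D)=2\sum_{j=1}^c\Bigl\lceil\frac{\beta(K_j)}{2}\Bigr\rceil.$$
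Discard the components that are trees, and repeatedly delete vertices of degree $1$ from the others. This does not change the last sum, and Lemma~\ref{lem:pairing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $H_1,\ldots,H_s$ be given by Corollary~\ref{cor:pieces}, and let $\gamma_j$ be the Euler genus of $H_j$. Euler genus is monotone under subgraphs and additive over components (see~\cite{MT2001}), so $\sum_j\gamma_j\le\gamma$.

Take a cellular embedding of $H_j$ of Euler genus $\gamma_j$, with $f_j$ faces. Since $H_j$ has minimum degree at least $2$, no facial walk immediately returns along the edge it has just used. Thus every facial walk contains a cycle and has length at least $g$, and so $f_j\le 2e(H_j)/g$. Euler's formula gives $\beta(H_j)+1=f_j+\gamma_j$. Therefore,
\[
\fvs(G)\le\sum_{j=1}^s\frac{\beta(H_j)+1}{2}\le\sum_{j=1}^s\Bigl(\frac{e(H_j)}{g}+\frac{\gamma_j}{2}\Bigr)\le\frac{e(G)}{g}+\frac{\gamma}{2}. \qedhere
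\]
\end{proof}

\section*{Declaration of AI usage}
The results and the text of this note were produced by an AI system. Apart from the cited Four Color Theorem, no step relies on a computer calculation.

\end{document}
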